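\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{The shallowest minimum in Bose-Einstein correlations allowed by the finite size of hadrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that if two identical pions are never emitted closer than a distance $a$ in their rest frame, their correlation function falls below one, whatever the shape of the source. For large sources the smallest possible depth of the minimum in the range $Q\le K$ is found in closed form for $Ka<8.99$, and to within 9\% for all larger $K$. An explicit bound is given for sources of any size. It is also shown that exclusion of small space-time distances alone need not produce a minimum.
\end{abstract}

{\bf 1.} For independently emitted identical pions the correlation function $C$, corrected for final state interactions, cannot be smaller than one \cite{lisa}. The L3 and CMS data \cite{l3,cms} violate this inequality over a wide range of the relative momentum $Q$. They are usually described with the $\tau$-model \cite{tau}.

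Bialas and Zalewski \cite{bz} proposed another explanation: extended hadrons cannot be emitted from nearly the same point. They removed the close pairs from a Gaussian source and found $C<1$ numerically, for one set of parameters. The calculation was later carried over to a blast-wave source \cite{bfz} and to hydrodynamic sources \cite{zyw}, and it was argued that the effect should be unavoidable \cite{bia}.

These calculations use a given source and a given cut-off, so they do not tell what follows from the finite size alone. For instance, a cut-off only deletes close pairs, whereas in a dense system such pairs may accumulate just outside the excluded region and fill in the minimum. The sum rule of \cite{mro} connects the integral of $C-1$ over all momenta with the density of pairs at zero distance. It suggests a change of sign, but gives neither its position nor the depth.

Here we minimize the depth over {\it all} distributions of pairs with an empty region of radius $a$. The main result is formula (\ref{main}). It is supplemented by the bound (\ref{any}), valid for sources of any size, and by a study of emission extended in time.

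The method is the linear programming technique of the theory of sphere packing \cite{lev,ce}, with dual solutions made of spherical shells as in \cite{cohn,ts}. The underlying extremal problem has been solved at two values of $Ka$. The value $2\pi$ corresponds to Logan's problem, treated in several dimensions by Yudin and Gorbachev (see \cite{logan,git}). The value $8.99$ corresponds to Levenshtein's packing bound, whose optimality at this bandwidth was proved by Gorbachev (see \cite{cohn}). We need the whole interval between them, for which we have not found a solution in the literature. Our trial functions are modelled on Levenshtein's.

Section 2 states the problem and its solution. The lower bounds are derived in Sections 3 and 4, and the sources which reach them are built in Section 5. Section 6 deals with emission in time, and Section 7 contains the conclusions.

\bigskip
{\bf 2.} Let $q=p_1-p_2$, $Q^2=-q^2$, and let $u$ be the four-velocity of the pair. Since $qu=0$, in the rest frame of the pair $q=(0,\mathbf q)$ with $|\mathbf q|=Q$. The phase $qx$, where $x=x_1-x_2$, therefore depends only on the spatial part $\mathbf r$ of $x$ in this frame.

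We work in the approximations of \cite{bz}. The emission function is non-negative, the smoothness assumption holds, and the unsymmetrized spectrum factorizes. At given $u$ the distribution $\mu$ of $\mathbf r$ does not depend on $q$, as is the case when positions and momenta are uncorrelated. Then
\begin{equation}\label{F}
C=1+\lambda F(\mathbf q),\qquad F(\mathbf q)=\int d\mu(\mathbf r)\cos(\mathbf q\cdot\mathbf r),
\end{equation}
where $\mu$ is an even probability distribution and $\lambda>0$ is the intercept parameter.

We say that the source has a {\it hole} of radius $a$ if $\mu$ gives no weight to $r<a$. Because $r^2=(ux)^2-x^2$, the invariant condition $-x^2\ge a^2$ produces such a hole for every $u$. This condition holds for simultaneous emission with $|\mathbf x|\ge a$. It also holds on the surface of constant proper time $\tau_f$ with the sharp cut-off of \cite{bfz}, since there
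$-x^2=d_\perp^2+4\tau_f^2\sinh^2[(\eta_1-\eta_2)/2]\ge d_\perp^2+\tau_f^2(\eta_1-\eta_2)^2$.

We shall use the functions
\begin{equation}\label{sb}
s(y)=\frac{\sin y}{y},\qquad b(y)=\frac{\sin y-y\cos y}{y^3}=\int_0^1dk\,k^2s(ky),
\end{equation}
which satisfy $s'=-yb$. The first positive zero of $b$ is $t_*=4.4934\ldots$, and $s$ decreases on $[0,t_*]$. The average of $F$ over directions and the depth of its minimum are
\begin{equation}
\bar F(Q)=\int d\mu\,s(Qr),\qquad \Delta(K)=\sup_{Q\le K}\max\{0,-\bar F(Q)\}.
\end{equation}
Thus, if $\Delta>0$, the averaged correlation function goes down to $1-\lambda\Delta$, and in some direction $C$ is at least as low.

To compare sources with the same Bose-Einstein peak, fix its shape
\begin{equation}
\phi(\mathbf k)=\int d^3r\,D(\mathbf r)\cos(\mathbf k\cdot\mathbf r),\qquad D_0=D(0)=\int\frac{d^3k}{(2\pi)^3}\,\phi(\mathbf k).
\end{equation}
Here $D$ is any even probability density for which $\phi$ is non-negative and integrable. Gaussian, exponential and L\'evy peaks, isotropic or not, are all included. Consider families of sources $\mu_L$, of size $L$ and with a hole of fixed radius $a$, such that
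\begin{equation}\label{fam}
F_L(\mathbf k/L)\to\phi(\mathbf k)\quad\mbox{for each $\mathbf k$, as } L\to\infty .
\end{equation}
Nothing else is assumed about them. The smallest depth is measured by
\begin{equation}
g=\inf_{\rm families}\ \liminf_{L\to\infty}\frac{L^3\Delta_L(K)}{a^3D_0}.
\end{equation}
We shall prove that, for every $\phi$,
\begin{equation}\label{main}
\begin{array}{ll}
g=0 & \mbox{for } Ka\le2\pi,\\[1mm]
g=G(Ka/2) & \mbox{for } 2\pi<Ka<2t_*,\\[1mm]
6\pi^2/t_*^3\le g\le1/\sqrt2\qquad & \mbox{for } 2t_*\le Ka\le\infty,
\end{array}
\end{equation}
where
\begin{equation}\label{G}
G(t)=\frac{6\pi^2}{t^3-3t+3t^2\cot t}.
\end{equation}
The derivative of the denominator is $-3(1-t\cot t)^2$. Hence $G$ increases from $G(\pi)=0$ to $G(t_*)=6\pi^2/t_*^3=0.6527\ldots$, to be compared with $1/\sqrt2=0.7071\ldots$ At $Ka=6.5$, $7$ and $8$ one has $g=0.19$, $0.45$ and $0.63$.

\bigskip
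{\bf 3.} The lower bounds come from averaging $\bar F$ with a suitable positive weight. Put $t=Ka/2$ and let $\pi\le t\le t_*$, so that $s(t)\le0\le b(t)$. Define
\begin{equation}
A(y)=b(t)s(y)-s(t)b(y),\qquad f(y)=\frac{A(y)^2}{A(0)^2\,(1-y^2/t^2)} .
\end{equation}
Here $A(t)=0$ and $A(0)=b(t)-s(t)/3>0$. Therefore $f(0)=1$, $f\ge0$ for $y\le t$, and $f\le0$ for $y\ge t$.

Let us call $\hat h$ the spectrum of a radial function $h$ if
\[
h(y)=\int\frac{d^3k}{4\pi}\,\hat h(k)e^{i\mathbf k\cdot\mathbf y}=\int dk\,k^2\hat h(k)s(ky).
\]
The spectrum of a product is the convolution of the spectra divided by $4\pi$. By (\ref{sb}), the spectrum of $A$ is $b(t)\delta(k-1)-s(t)\Theta(1-k)$, which is non-negative.

Next, an elementary integration gives
\[
\int_0^1dk\,k^2s(kt)s(ky)=\frac{t^2b(t)s(y)-y^2s(t)b(y)}{t^2-y^2}.
\]
Subtracting $s(t)b(y)$ from both sides, we obtain
\begin{equation}\label{B}
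\frac{A(y)}{1-y^2/t^2}=\int_0^1dk\,k^2\,[s(kt)-s(t)]\,s(ky).
\end{equation}
The bracket is positive for $k<1$, because $s$ decreases on $[0,t_*]$, and it vanishes at $k=1$.

The spectrum $w$ of $f$ is a convolution of these two spectra. It is therefore continuous, positive for $0<k<2$ and zero for $k\ge2$. Also $\int_0^2dk\,k^2w=f(0)=1$. In the convolution at $k=0$ the $\delta$-function does not contribute, and (\ref{B}) at $y=0$ gives $w(0)=-s(t)/A(0)$. Equivalently,
\begin{equation}\label{w0}
2\pi^2w(0)=\frac{-6\pi^2s(t)}{3b(t)-s(t)}=t^3G(t).
\end{equation}

Interchanging the integrations, we have for every source
\begin{equation}\label{basic}
\int_0^2dk\,k^2w(k)\,\bar F(Kk/2)=\int d\mu\,f(Kr/2)\le H,\qquad H\equiv\int_{r<a}d\mu\,f(Kr/2).
\end{equation}
With a hole, $H=0$. Since $\bar F$ is positive near the origin, it must then be negative somewhere in the range of integration. The choice $t=\pi$ shows that {\it the averaged correlation function is below one for some $Q<2\pi/a$}.

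Adding $\Delta=\Delta(K)$ to both sides of (\ref{basic}) gives
\begin{equation}\label{depth}
\Delta+H\ge\int_0^2dk\,k^2w(k)\,[\bar F(Kk/2)+\Delta].
\end{equation}
The bracket is at least $\bar F_+\equiv\max\{\bar F,0\}$, so the integrand is non-negative.

Apply this to a family (\ref{fam}), with $H=0$ and $k=2p/KL$:
\[
L^3\Delta_L\ge\Big(\frac at\Big)^3\int_0^\infty dp\,p^2\,w\Big(\frac{2p}{KL}\Big)\bar F_{L+}(p/L).
\]
The integrand tends to $p^2w(0)\bar\phi(p)$, where $\bar\phi$ is the angular average of $\phi$, and $\int_0^\infty dp\,p^2\bar\phi=2\pi^2D_0$. Fatou's lemma and (\ref{w0}) now yield
\begin{equation}\label{lower}
\liminf_{L\to\infty}L^3\Delta_L(K)\ge G(t)\,a^3D_0 .
\end{equation}
As $\Delta(K)$ cannot decrease with $K$, this proves all the lower bounds in (\ref{main}).

\bigskip
{\bf 4.} In elementary collisions the source is not much larger than a hadron, so a bound which involves no limit is also needed. In this section $t=t_*$ and $K=K_*\equiv2t_*/a$.

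Now $(1-y^2/t^2)f=9b^2$. The spectrum of $b^2$ is given by the overlap volume of two unit balls, so for $k<2$
\[
(1+t^{-2}\nabla_k^2)\,w=3\,(1-3k/4+k^3/16),\qquad w(0)=3 .
\]
The solution which is continuous at the origin is
\begin{equation}\label{wstar}
w(k)=3\left[1-\frac{3(1+t^2)}{4t^2}\,k+\frac{k^3}{16}+\frac{3(1+t^2)}{2t^4}\,\frac{1-\cos tk}{k}\right].
\end{equation}
From $1-\cos z\ge z^2/2-z^4/24$ it follows that
\begin{equation}\label{wlow}
w(k)\ge3\,(1-t^2k^3/16).
\end{equation}

Let $\sigma^2=\int d\mu\,r^2$ be finite. We first show that
\begin{equation}\label{jensen}
\bar F(Q)\ge s(\sigma Q)\qquad\mbox{for }\sigma Q\le\pi .
\end{equation}
By (\ref{sb}), $b$ decreases on $[0,t_*]$. For $y\ge t_*$ one has $b(y)\le\sqrt{1+y^2}/y^3<1/\pi^2=b(\pi)$. Hence, for $0<y_0\le\pi$, the function
\[
s(y)-s(y_0)+\tfrac12b(y_0)(y^2-y_0^2),
\]
whose derivative is $y[b(y_0)-b(y)]$, attains its minimum value $0$ at $y=y_0$. Putting $y=Qr$, $y_0=Q\sigma$ and averaging with $\mu$ gives (\ref{jensen}).

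For a source with a hole, $\xi\equiv(a/\sigma)^3\le1$. In (\ref{depth}) we keep only the range $z\equiv\sigma Q\le\pi$, where $k=za/\sigma t$, and insert (\ref{wlow}) and (\ref{jensen}):
\begin{align*}
\Delta&\ge\frac{3\xi}{t^3}\int_0^\pi dz\,z^2\Big(1-\frac{\xi z^3}{16t}\Big)[s(z)+\Delta]\\
&=\frac{3\pi\xi}{t^3}\Big(1-\frac{\pi^4-12\pi^2+48}{16\pi t}\,\xi\Big)+\frac{\pi^3}{t^3}\Big(1-\frac{\pi^3\xi}{32t}\Big)\xi\Delta\\
&\ge\frac{3\pi\xi}{t^3}(1-0.12\,\xi)+0.26\,\xi\Delta .
\end{align*}
Since $1-0.12\,\xi\ge1-0.26\,\xi>0$, we conclude that {\it for every source with a hole}
\begin{equation}\label{any}
\Delta(K_*)\ge\frac{3\pi}{t_*^3}\Big(\frac a\sigma\Big)^3>0.103\,\Big(\frac a\sigma\Big)^3 .
\end{equation}

\bigskip
{\bf 5.} To prove the upper bounds in (\ref{main}) we look for a way to redistribute the pairs removed from the hole so that the minimum becomes flat. Let $\pi\le t<t_*$ and $\gamma=-s(t)/b(t)\ge0$. Define
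\begin{align*}
N(z)&=(z^2+\gamma)\sin z-\gamma z\cos z=z^3[s(z)+\gamma b(z)],\\
M(z)&=(z^2+\gamma)\cos z+\gamma z\sin z ,
\end{align*}
so that
\begin{equation}\label{MN}
M\pm iN=(z^2+\gamma\mp i\gamma z)\,e^{\pm iz}.
\end{equation}

All zeros of $N$ are real. Indeed, $b$ is proportional to $z^{-3/2}J_{3/2}(z)$, so its zeros $\pm z_n$ are real and $b=\frac13\prod_n(1-z^2/z_n^2)$ \cite{watson}. Since $s=3b+zb'$,
\[
\frac{s(z)}{b(z)}=3-2\sum_n\frac{z^2}{z_n^2-z^2}.
\]
The right-hand side is not real when $z^2$ is not real, and it is at least 3 when $z^2\le0$. It can equal $-\gamma$ only for real $z$.

For $y>0$ we have $M/N=\cot\theta$, with
\[
\theta(y)=y-\arctan\frac{\gamma y}{y^2+\gamma},\qquad
\theta'(y)=\frac{y^2(y^2+\gamma^2+3\gamma)}{(y^2+\gamma)^2+\gamma^2y^2}>0 .
\]
The positive zeros $y_1<y_2<\ldots$ of $N$ are thus given by $\theta(y_n)=n\pi$. Since $N(t)=0$ and $0<\theta(t)\le t<2\pi$, the first of them is $y_1=t$.

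Let $h(\mathbf y)$ have a smooth Fourier transform supported in $k\le\kappa<2$, and let $\bar h(y)$ be its angular average. Then $\bar h$ is even and entire, and $|\bar h(z)|\le c_m(1+|z|)^{-m}e^{\kappa|{\rm Im}\,z|}$ for every $m$. Integrate $z^2\bar h\,M/N$ around the rectangle $|{\rm Re}\,z|\le(n+\frac12)\pi$, $|{\rm Im}\,z|\le Y$, with $Y$ large.

By (\ref{MN}), $M/N$ is bounded on the vertical sides, which therefore drop out as $n\to\infty$. On the upper and lower sides $M/N=\mp i+O(e^{-2Y})$. The constants contribute $2i\int_{-\infty}^\infty dy\,y^2\bar h$, and the remainder vanishes as $Y\to\infty$ because $\kappa<2$. The residues are $3\gamma h(0)/(3+\gamma)$ at the origin and $y_n^2\bar h(y_n)/\theta'(y_n)$ at $\pm y_n$. Consequently
\begin{equation}\label{quad}
\int d^3y\,h=\frac{6\pi^2\gamma}{3+\gamma}\,h(0)+4\pi^2\sum_{n\ge1}\frac{y_n^2}{\theta'(y_n)}\,\bar h(y_n).
\end{equation}
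By (\ref{w0}), the first coefficient is exactly $t^3G(t)$.

Returning to $r=ay/t$, we have found a positive measure $\nu$, carried by concentric spheres of radii $ay_n/t\ge a$, such that
\begin{equation}\label{nu}
\int d\nu\,h=\int d^3r\,h-G(t)\,a^3h(0)
\end{equation}
whenever the Fourier transform of $h$ is smooth and supported in the open ball of radius $K'=2t/a$.

We now give this measure the required envelope. Let $\chi$ be a smooth, radial, non-negative function supported in the unit ball, with $\chi(0)=1$ and with a non-negative Fourier transform. The normalized autocorrelation of a non-negative radial bump has these properties, and $\chi\le1$. For fixed $\epsilon>0$ put
\[
\phi_L(\mathbf q)=\phi(L\mathbf q)\,\chi(\mathbf q/\epsilon).
\]
This is the Fourier transform of a probability density $D_L$, and $L^3D_L(0)\to D_0$ by dominated convergence.

Formula (\ref{nu}) holds for $h=D_L\cos(\mathbf q\cdot\mathbf r)$ if $Q+\epsilon<K'$. To see this, let $\omega$ be the Fourier transform of $\chi$ normalized to $\omega(0)=1$, so that $0\le\omega\le1$. Apply (\ref{nu}) to $h(\mathbf r)\omega(\alpha\mathbf r)$ and let $\alpha\to0$. At $\mathbf q=0$ Fatou's lemma shows that $\int d\nu\,D_L$ is finite, and dominated convergence then gives the limit for all such $\mathbf q$.

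It follows that, for large $L$,
\begin{equation}\label{opt}
d\mu_L=\frac{D_L\,d\nu}{1-\eta_L},\qquad\eta_L=G(t)\,a^3D_L(0),
\end{equation}
is a probability distribution with a hole of radius $a$, and that
\begin{equation}\label{flat}
F_L(\mathbf q)=\frac{\phi_L(\mathbf q)-\eta_L}{1-\eta_L}\qquad\mbox{for }Q<K'-\epsilon .
\end{equation}
This family satisfies (\ref{fam}). In the stated range $F_L\ge-\eta_L/(1-\eta_L)$ in every direction.

Given $Ka<2t_*$, take any $t\in[\pi,t_*)$ with $t>Ka/2$, and $\epsilon<K'-K$. Then (\ref{flat}) gives $g\le G(t)$. Letting $t$ decrease to $\max\{\pi,Ka/2\}$ proves the first two lines of (\ref{main}). For $t=\pi$ one has $\eta_L=0$, and the hole leaves no trace in the range (\ref{flat}). Thus the number $2\pi$ of Section 3 cannot be lowered.

For the last line, let $\nu$ consist of equal weights $v=a^3/\sqrt2$ at the non-zero sites of the face-centred cubic lattice with nearest-neighbour distance $a$. Here $v$ is the volume per site. Define $\mu_L$ by (\ref{opt}) with $\eta_L=vD_L(0)$, and take $\epsilon$ smaller than half the length of the shortest non-zero reciprocal vector. Poisson's summation formula, with the same regularization as above, gives
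\[
F_L(\mathbf q)=\frac{\sum_{\mathbf k}\phi_L(\mathbf q+\mathbf k)-\eta_L}{1-\eta_L}\ge-\frac{\eta_L}{1-\eta_L}
\]
for all $\mathbf q$, the sum running over the reciprocal lattice. Condition (\ref{fam}) again holds, so $g\le1/\sqrt2$. This completes the proof of (\ref{main}).

\bigskip
{\bf 6.} The exclusion used in \cite{bz} is $x_0^2+\mathbf x^2\ge r_0^2$. It admits time-like separations, which partly fill the hole. We show that a minimum survives a large amount of such filling, but that it can be removed altogether.

Suppose only that the density of $\mu$ in $r<a$ is at most $D_{\rm in}$, and take $t=t_*$. Since $\int d^3y\,f=2\pi^2w(0)=6\pi^2$,
\[
H\le D_{\rm in}\frac{a^3}{t^3}\,(6\pi^2+I),\qquad I=\int_{y>t}d^3y\,|f|=36\pi t^2\int_t^\infty\frac{(y^2b)^2\,dy}{y^2(y^2-t^2)} .
\]
For $y\ge t$ the function $y^2b=\sin y/y-\cos y$ has slope at most 1 in modulus. Hence $(y^2b)^2\le(y-t)^2$, and also $(y^2b)^2\le1+1/t^2<1.05$. Using the first estimate for $y<t+1$ and the second beyond, we get
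\[
I\le\frac{9\pi}{t}+37.8\,\pi\left[\frac{\ln(2t+1)}{2t}-\frac1{t+1}\right]<15.1 .
\]
Therefore $H\le0.82\,a^3D_{\rm in}$. If $\limsup L^3D_{\rm in}\le\rho D_0$, the argument leading to (\ref{lower}) gives
\begin{equation}\label{soft}
\liminf_{L\to\infty}L^3\Delta_L(K_*)\ge(0.652-0.82\,\rho)\,a^3D_0 .
\end{equation}
So in a large source a suppression of close pairs by 21\% already forces a minimum, however the other pairs are arranged.

In the model of \cite{bz}, for pairs at rest in the frame of the source, integration over time multiplies the Gaussian density at $r<r_0$ by ${\rm erfc}(\sqrt{(r_0^2-r^2)/2}\,/\tau)$. With $a=r_0/\sqrt2$ this gives $\rho={\rm erfc}(r_0/2\tau)$. This is $0.48$ at $\tau=r_0$, and stays below $0.78$ for all $\tau\le2.5\,r_0$.

For the opposite statement, let $x$ lie on the two sheets of the hyperboloid $x^2=r_0^2$, with the weight $e^{-\beta|x_0|}d^3x/|x_0|$. All pairs then obey the exclusion of \cite{bz}. For $n$ in the forward cone, the integral over the upper sheet is
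\[
\int\frac{d^3x}{x_0}\,e^{-nx}=4\pi r_0^2\,\frac{{\rm K}_1(\zeta)}{\zeta},\qquad\zeta=r_0\sqrt{n^2},
\]
where ${\rm K}_1$ is the Macdonald function. Continuing to $n=(\beta,\mathbf 0)-iq$ we find, up to a positive constant,
\begin{equation}
F\propto{\rm Re}\,\frac{{\rm K}_1(\zeta)}{\zeta},\qquad\zeta^2=r_0^2(\beta^2+Q^2-2i\beta q_0),\qquad{\rm Re}\,\zeta>0,
\end{equation}
with $q_0$ taken in the frame of the source.

Let the speed of the pair be at most $v_0<1$, and put $c=v_0/\sqrt{1-v_0^2}$. Then $qu=0$ implies $|q_0|\le cQ$. Since $2\beta Q\le\beta^2+Q^2$, we have $2|\arg\zeta|\le\arctan c$. Since ${\rm Re}\,\zeta\ge r_0Q$, we have $|{\rm Im}\,\zeta|\le\beta r_0c$. In the representation \cite{watson}
\[
\frac{{\rm K}_1(\zeta)}{\zeta}=\frac{e^{-\zeta}}{\zeta^2}\int_0^\infty dy\,e^{-y}\sqrt{y(y+2\zeta)}
\]
the phase of the integral lies between $0$ and $\frac12\arg\zeta$. The total phase is therefore at most $\beta r_0c+\arctan c$ in modulus. If
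\begin{equation}
\beta r_0c<\frac\pi2-\arctan c ,
\end{equation}
which can be arranged for any $v_0<1$, then $C>1$ {\it for all $Q$, in all directions, and for all pair speeds up to $v_0$}.

\bigskip
{\bf 7.} In summary, the mechanism of Bialas and Zalewski has the following model-independent content.

(i) A hole of radius $a$ in the rest frame of the pair forces $C<1$ at some $Q<2\pi/a$. The depth of the minimum obeys (\ref{any}), and for large sources its smallest possible value is given by (\ref{main}).

(ii) A minimum persists when the hole is only partly empty, as in (\ref{soft}). It does not follow from exclusion in space-time alone, so the expectation of \cite{bia} requires a condition on the times of emission.

We close with three remarks.

(i) For $a=1$ fm, $2\pi/a=1.24$ GeV and $K_*=1.77$ GeV. Both lie within the range measured in \cite{cms}. For large $R$, the lower bound on $\Delta(K_*)$ is $0.0146\,(a/R)^3$ for the peak $e^{-Q^2R^2}$ and $0.066\,(a/R)^3$ for the peak $e^{-QR}$. At any size, (\ref{basic}) with the weight (\ref{wstar}) can be tested directly on the data, and $\lambda$ drops out. A positive value of the integral excludes a hole of that radius.

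(ii) Simply cutting the region $r<a$ out of a large Gaussian source, at equal times, subtracts $(4\pi/3)a^3D_0/L^3$ from $F$ for $1/L\ll Q\ll1/a$. This is 6.4 times the depth $G(t_*)a^3D_0/L^3$ which can be approached for $K$ just below $K_*$. The same depth can thus be produced by holes whose radii differ by a factor of more than 1.8. A value of $a$ fitted with a cut-off ansatz depends on the assumption that pairs do not accumulate outside the hole.

(iii) The exact value of $g$ for $Ka\ge2t_*$ remains open within the limits (\ref{main}), and the constants in (\ref{any}) and (\ref{soft}) are not claimed to be optimal. The minimization runs over all pair distributions, so requiring that they come from a many-particle system could raise the minimal depth. Finally, everything rests on (\ref{F}). Position-momentum correlations strong enough to make $\mu$ depend on $q$, as in the $\tau$-model, need a separate treatment.

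\end{document}
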